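\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\tm}{\widetilde{\mathsf{m}}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tE}{\widetilde E}
\newcommand{\tH}{\widetilde H}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
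\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A short proof of cloaking via anomalous localized resonance]
{A short proof of cloaking in doubly complementary media and of three-sphere inequalities with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-M. Nguyen showed that the negative-index shell of a doubly complementary medium hides, from time-harmonic electromagnetic waves, any object lying in a thin tube along its boundary. The error is $O(\delta^\alpha)$ in the loss $\delta$, for any prescribed $\alpha<1$. The hard part of his proof is a three-sphere inequality with partial data and with exponent close to $1$. We derive it from the ordinary three-ball inequality. The latter gives a small exponent $\theta$ which is the same on every scale, and $n$ scales give the exponent $1-(1-\theta)^n$. Conformal maps and degenerate Carleman estimates are not needed. The cloaking estimate then follows from Nguyen's reflections and a single use of the energy identity. We also correct one clause of the original statement: the admissible thickness of the tube is independent of the object, but an example shows that the constant in front of $\delta^\alpha$ cannot be.
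\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a negative-index metamaterial, the effective permittivity and permeability are both negative at the working frequency. Such materials were imagined by Veselago \cite{Veselago} and realized by Shelby, Smith, and Schultz \cite{SSS}, and they have been proposed for superlensing \cite{Pendry} and for cloaking \cite{Lai,MN}. They lead to Maxwell systems whose coefficients change sign. As the loss tends to zero, the solutions of such a system may blow up in one region and converge in another. This is the anomalous localized resonance of \cite{NMM}.

This paper gives a short proof of the main theorem of Nguyen \cite{Ng19}, by which a doubly complementary medium cloaks objects of small cross-section placed against its shell (Theorem~\ref{thm-cloaking}). Here is the model case. Write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $B_r=B_r(0)$. Given $0<a_1<a_2$, put $a_3=a_2^2/a_1$ and
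\begin{equation}\label{model}
\eps_\delta=\mu_\delta=
\begin{cases}
(a_2^2/a_1^2)\,I & \text{in } B_{a_1},\\
(-a_2^2/|x|^2+i\delta)\,I & \text{in } B_{a_2}\setminus B_{a_1},\\
I & \text{in } \R^3\setminus B_{a_2}.
\end{cases}
\end{equation}
At the points outside the shell $B_{a_2}\setminus B_{a_1}$ which lie within distance $\gamma$ of the equator of $\partial B_{a_1}$ or of $\partial B_{a_2}$, replace these coefficients by arbitrary positive ones. If $\gamma$ is below a threshold depending only on $a_1$ and $a_2$, then for every source outside $B_{a_3}$ the field outside $B_{a_3}$ converges, as $\delta\to0$, to the field of the same source in empty space.

Milton and Nicorovici \cite{MN} asked whether a plasmonic shell hides nearby objects. For scalar equations this was proved in \cite{Ng-O}, in two dimensions and for special geometries in three. The theorem of \cite{Ng19} covers the Maxwell equations and the doubly complementary media of \cite{Ng-M}, and we know of no other proof of it. It rests on a H\"older estimate for a Cauchy problem whose data are missing near a curve. The exponent has to exceed $1/2$, and has to be close to $1$ for the full rate. In \cite{Ng19} this is achieved by folding a half-space into a thin wedge with a map of conformal type. The transformed operators degenerate as the wedge closes, and Carleman estimates with boundary terms are then established uniformly for this family.

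Our argument needs only the small exponent supplied by the usual chain of balls. Let $\Sigma$ be the surface carrying the data and $\Gamma$ the curve near which they are missing. Consider the sets
\[
A_j=\big\{x;\ \dist(x,\Gamma)>K^{-j}s,\ \dist(x,\Sigma)<K^jt\big\},
\]
where $K$ is a large fixed number. The pair $(\Sigma,\Gamma)$ looks the same on all small scales. Hence each point of $A_j$ can be joined to the other side of $\Sigma$ by a chain with a \emph{fixed} number of balls, all inside $A_{j+1}$. If the data have size $1$ and $b_j\ge1$ is the size of the solution on $A_j$, this gives
\[
b_j\le C\,b_{j+1}^{\,1-\theta}\qquad\text{with $\theta>0$ independent of $j$.}
\]
Therefore $b_0\le C' b_n^{(1-\theta)^n}$, and $(1-\theta)^n$ is as small as we wish.

Gaining a fixed fraction on each scale is a familiar device, for instance in growth lemmas \cite{Landis} and in bounds for harmonic measure; here it is applied to the H\"older exponent. Extension across the Cauchy surface followed by a chain of balls is the scheme of \cite{ARRV}. In the cloaking proof we keep the design of \cite{Ng-O,Ng19}: the reflections come from \cite{Ng-C}, the removal of the localized singularity from \cite{Ng-S,Ng-N}, and the comparison with the lossless energy balance from \cite{Ng-Survey,Ng19}. The a priori bound now takes one line, and a sign in the energy balance replaces the bootstrap for the rate. No result of \cite{Ng19} is used.

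One clause of \cite[Theorem 5.1]{Ng19} is not proved here, because it is false. It says that the constant in the error estimate is independent of the object. Proposition~\ref{pro-rings} shows that already for \eqref{model}, and for any $\gamma$ and $\delta$, some dielectric object scatters a field of size one. We prove all the other assertions of the theorem, and we make the dependence on the object explicit. The proof of the theorem does not use the example.

\medskip
\noindent{\bf Outline of the paper:} Section~\ref{sect-statements} contains the statements of the three-sphere inequalities with partial data. They are proved for elliptic systems in Section~\ref{sect-elliptic} and for the Maxwell equations in Section~\ref{sect-Maxwell}. The cloaking theorem is the subject of Section~\ref{sect-cloaking}, and Section~\ref{sect-object} examines how its constant depends on the object. The appendix recalls the proof of the classical three-ball inequality.

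\section{Three-sphere inequalities with partial data}\label{sect-statements}

Hadamard's three-circle theorem \cite{Hadamard} bounds a holomorphic function on a circle by a weighted geometric mean of its bounds on a smaller and a larger circle. Versions for elliptic equations are due to Landis \cite{Landis} and to Garofalo and Lin \cite{GL}, among others. They yield interior stability for the Cauchy problem with some H\"older exponent; see \cite{ARRV}. Exponents close to $1$ are available next to a sphere on which all the data are known \cite{NN}, next to an interior point of the data set \cite{TX}, and in a thin cylinder with lateral data \cite{Ng-O}. The two theorems below, which are Theorems 2.1 and 2.2 of \cite{Ng19}, give such an exponent on a whole spherical layer, although the data are missing near a set of codimension two.

Let $d\ge2$ and $0<R_1<R_3$, and let $\Gamma$ be a compact $C^1$ submanifold of $\partial B_{R_1}$ of dimension $d-2$. Put
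\[
O_r=\{x\in\R^d;\ \dist(x,\Gamma)<r\},\qquad D_r=B_{R_3}\setminus\overline{B_{R_1}\cup O_r},\qquad \Sigma_r=\partial B_{R_1}\setminus \overline{O_r}.
\]
We consider real, symmetric, locally Lipschitz matrices $M$ such that, for a given $\Lambda\ge1$,
\begin{equation}\label{cond-M}
\Lambda^{-1}I\le M\le\Lambda I\quad\text{and}\quad|\nabla M|\le\Lambda,
\end{equation}
and systems of inequalities for $V=(V_1,\dots,V_m)$ of the form
\begin{equation}\label{ineq}
|\dive(M^\ell\nabla V_\ell)|\le\Lambda_1\big(|\nabla V|+|V|+|g|\big),\qquad 1\le\ell\le m.
\end{equation}
The space $H^{1/2}(\Sigma_r)$ consists of the restrictions of elements of $H^{1/2}(\partial B_{R_1})$, with the quotient norm, and $H^{-1/2}(\Sigma_r)$ is the dual of $H^{1/2}_0(\Sigma_r)$. With $\nu$ the outer normal of the ball, set
\[
\|V\|_{\bH(\Sigma_r)}=\sum_{\ell=1}^m\Big(\|V_\ell\|_{H^{1/2}(\Sigma_r)}+\|M^\ell\nabla V_\ell\cdot\nu\|_{H^{-1/2}(\Sigma_r)}\Big).
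\]

\begin{theorem}\label{thm-3S}
Let $\alpha\in(0,1)$. There are $r_2\in(0,R_3-R_1)$ and $c\in(0,1)$, depending only on $\alpha,\Lambda,\Gamma,R_1,R_3$, with the following property. Let $0<r_1<r_2$ and $r_0=cr_1$. If $M^1,\dots,M^m$ satisfy \eqref{cond-M} in $D_{r_0}$, and if $V\in[H^1(D_{r_0})]^m$ and $g\in L^2(D_{r_0})$ satisfy \eqref{ineq} there, then
\[
\|V\|_{H^1(B_{R_1+r_2}\setminus B_{R_1+r_1})}\le C\big(\|V\|_{\bH(\Sigma_{r_0})}+\|g\|_{L^2(D_{r_0})}\big)^\alpha\big(\|V\|_{H^1(D_{r_0})}+\|g\|_{L^2(D_{r_0})}\big)^{1-\alpha}.
\]
The constant $C$ depends only on $\alpha,\Lambda,\Lambda_1,\Gamma,R_1,R_3,m,d$.
\end{theorem}

For a tangential field $\phi$, the norm of $H^{-1/2}(\dive,\Sigma_r)$ is the sum of the $H^{-1/2}(\Sigma_r)$ norms of $\phi$ and of its surface divergence.

\begin{theorem}\label{thm-3S-M}
Let $d=3$ and $\alpha\in(0,1)$. There are $r_2\in(0,R_3-R_1)$ and $c\in(0,1)$, depending only on $\alpha,\Lambda,\Gamma,R_1,R_3$, with the following property. Let $0<r_1<r_2$, $r_0=cr_1$, and $\omega>0$. Let $\eps,\mu\in C^2(\overline{D_{r_0}})$ satisfy \eqref{cond-M}, and let $E,H\in H(\curl,D_{r_0})$ solve
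\[
\nabla\times E=i\omega\mu H+J_e,\qquad\nabla\times H=-i\omega\eps E+J_m\qquad\text{in }D_{r_0}.
\]
Then, with $\cD=\|(E\times\nu,H\times\nu)\|_{H^{-1/2}(\dive,\Sigma_{r_0})}+\|(J_e,J_m)\|_{L^2(D_{r_0})}$,
\[
\|(E,H)\|_{L^2(B_{R_1+r_2}\setminus B_{R_1+r_1})}\le C\,\cD^\alpha\big(\|(E,H)\|_{L^2(D_{r_0})}+\|(J_e,J_m)\|_{L^2(D_{r_0})}\big)^{1-\alpha}.
\]
The constant $C$ depends only on $r_1,\alpha,\omega,\Lambda,\Gamma,R_1,R_3$ and on a bound for the $C^2$ norms of $\eps$ and $\mu$.
\end{theorem}

In \cite{Ng19}, $r_0$ is an unspecified function of $r_1$; our proof gives a linear one.

\section{Three-sphere inequalities for elliptic systems}\label{sect-elliptic}

Let $\Omega\subset\R^d$ be a bounded open set of class $C^1$, let $\Sigma=\partial\Omega$, and let $\Gamma$ be a compact $C^1$ submanifold of $\Sigma$ of dimension $d-2$. Let $P$ be either $\Omega$ or $\R^d\setminus\overline\Omega$. It is the side of $\Sigma$ on which the solution is known to be small. For $s,t>0$ put
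\[
A(s,t)=\{x\in\R^d;\ \dist(x,\Gamma)>s,\ \dist(x,\Sigma)<t\},\qquad P_s=\{x\in P;\ \dist(x,\Sigma)>s\}.
\]
The three theorems of the paper all come from the following statement.

\begin{proposition}\label{pro-key}
Let $\alpha\in(0,1)$. There is $\eta\in(0,1)$, depending only on $\alpha,\Lambda,\Sigma,\Gamma$, with the following property. Let $0<s<t\le\eta$ and $A=A(\eta s,t/\eta)$. Suppose that $M^1,\dots,M^m$ satisfy \eqref{cond-M} in $A$, and that $W\in[H^1(A)]^m$ and $g\in L^2(A)$ satisfy \eqref{ineq} in $A$. Then
\[
\|W\|_{H^1(A(s,t))}\le C\,\cE^\alpha\big(\|W\|_{H^1(A)}+\cE\big)^{1-\alpha},\quad\text{where }\ \cE=\|W\|_{H^1(A\cap P_{\eta s})}+\|g\|_{L^2(A)}.
\]
The constant $C$ depends only on $\Lambda,\Lambda_1,m,\Sigma,\Gamma$.
\end{proposition}

\subsection{Preliminaries}

The only unique continuation estimate we need is the classical three-ball inequality, with no information on the size of its exponent. A proof is included in Appendix~\ref{app}.

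\begin{lemma}\label{lem-3B}
There is $\tau\in(0,1)$, depending only on $d$ and $\Lambda$, such that if $0<r\le1$, the $M^\ell$ satisfy \eqref{cond-M} in $B_{4r}$, and $W\in[H^1(B_{4r})]^m$ satisfies \eqref{ineq} in $B_{4r}$, then
\[
\|W\|_{H^1(B_{2r})}\le C\big(\|W\|_{H^1(B_r)}+\|g\|_{L^2(B_{4r})}\big)^\tau\big(\|W\|_{H^1(B_{4r})}+\|g\|_{L^2(B_{4r})}\big)^{1-\tau},
\]
where $C$ depends only on $d,m,\Lambda,\Lambda_1$.
\end{lemma}

The next lemma provides chains whose number of balls does not depend on the scale.

\begin{lemma}\label{lem-chain}
There are an integer $N$ and $\kappa,t_0\in(0,1)$, depending only on $\Sigma$ and $\Gamma$, with the following property. If $0<h\le t_0$ and $\dist(x,\Sigma)\le h\le\dist(x,\Gamma)$, then there are points $x_0=x,x_1,\dots,x_N$ such that, with $r=\kappa h$,
\[
|x_{k+1}-x_k|\le r,\qquad\dist(x_k,\Gamma)\ge5r,\qquad B_{2r}(x_N)\subset P.
\]
\end{lemma}

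\begin{proof}
A finite atlas of $\Sigma$ gives $L\ge1$ and $\rho\in(0,1)$ such that, whenever $\dist(x,\Sigma)\le\rho$, there is an $L$-bi-Lipschitz map $\Psi$ on $B_\rho(x)$ whose image contains $B_{\rho/L}(\Psi(x))$ and for which, within $B_\rho(x)$,
\[
\Sigma=\{\Psi_1=0\},\qquad P=\{\Psi_1<0\},\qquad\Gamma\subset\{\Psi_1=\Psi_2=0\}.
\]
Take $t_0=\rho/(5L^2)$ and let $z=\Psi(x)$. Then $|z_1|\le Lh$. Changing the sign of $\Psi_2$ if necessary, we may assume $z_2\ge0$. Consider the segment
\[
z(\sigma)=z+\sigma(e_2-e_1),\qquad0\le\sigma\le2Lh.
\]
Its endpoint has first coordinate at most $-Lh$. Since $(z_1-\sigma)^2+(z_2+\sigma)^2\ge\frac12(z_1^2+z_2^2)$, we have $|z(\sigma)-\zeta|\ge\frac12|z-\zeta|$ whenever $\zeta_1=\zeta_2=0$. The curve $\Psi^{-1}(z(\sigma))$ therefore has length at most $3L^2h$, stays at distance at least $h/(2L^2)$ from $\Gamma$, and ends at the center of a ball of radius $h$ contained in $P$. Take $\kappa=1/(10L^2)$ and cut the curve into $N=\lceil30L^4\rceil$ arcs of equal length.
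\end{proof}

\subsection{Proof of Proposition~\ref{pro-key}}

With the constants of the two lemmas, put
\[
\theta=\tau^N,\qquad K=N+5+1/\kappa.
\]
Choose $n$ with $(1-\theta)^n\le1-\alpha$, and set $\eta=t_0K^{-n}$ and $A_j=A(K^{-j}s,K^jt)$. Then $K^nt\le t_0$ and $A(s,t)=A_0\subset\dots\subset A_n\subset A$.

\medskip
\noindent$\bullet$ Step 1: one scale. We show that, for $0\le j<n$,
\begin{equation}\label{one-scale}
\|W\|_{H^1(A_j)}\le C\,\cE^\theta\big(\|W\|_{H^1(A_{j+1})}+\cE\big)^{1-\theta}.
\end{equation}
Let $h(y)=\min\{\dist(y,\Gamma),K^jt\}$, a $1$-Lipschitz function. Fix $x\in A_j$. Then $h(x)>K^{-j}s$, and Lemma~\ref{lem-chain} applies with $h=h(x)$ because $\Gamma\subset\Sigma$. Let $x_0,\dots,x_N$ be the resulting chain, and put $r=r(x)=\kappa h(x)$ and $T_x=\bigcup_kB_{4r}(x_k)$. Every $y\in T_x$ satisfies
\begin{equation}\label{Tx}
|y-x|<(K-1)h(x)\qquad\text{and}\qquad\dist(y,\Gamma)>r\ge h(x)/K.
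\end{equation}
Hence $T_x\subset A_{j+1}$. Moreover $B_r(x_N)\subset P_r\subset P_{\eta s}$.

Set $u_k=\|W\|_{H^1(B_r(x_k))}+\|g\|_{L^2(T_x)}$ and $u=\|W\|_{H^1(T_x)}+\|g\|_{L^2(T_x)}$. As $B_r(x_k)\subset B_{2r}(x_{k+1})$, Lemma~\ref{lem-3B} gives $u_k\le Cu_{k+1}^\tau u^{1-\tau}$. Thus $u_0\le Cu_N^\theta u^{1-\theta}$, which implies
\begin{equation}\label{one-chain}
\|W\|^2_{H^1(B_{r(x)}(x))}\le C\big(\|W\|^2_{H^1(T_x\cap P_{\eta s})}+\|g\|^2_{L^2(T_x)}\big)^\theta\big(\|W\|^2_{H^1(T_x)}+\|g\|^2_{L^2(T_x)}\big)^{1-\theta}.
\end{equation}

By Vitali's covering lemma, there is a countable set $X\subset A_j$ such that the balls $B_{r(x)}(x)$, $x\in X$, cover $A_j$ and the balls $B_{r(x)/5}(x)$ are disjoint. If $y\in T_x$, then $h(x)/K\le h(y)\le Kh(x)$ by \eqref{Tx}. So $B_{r(x)/5}(x)$ lies in $B_{K^2h(y)}(y)$ and has radius at least $\kappa h(y)/(5K)$. Comparing volumes, we see that no point belongs to more than $(5K^3/\kappa)^d$ of the sets $T_x$, $x\in X$. Summing \eqref{one-chain} over $X$ and using H\"older's inequality, we obtain \eqref{one-scale}.

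\medskip
\noindent$\bullet$ Step 2: $n$ scales. If $\cE=0$, the conclusion follows from \eqref{one-scale}. Otherwise let $b_j=1+\|W\|_{H^1(A_j)}/\cE$. By \eqref{one-scale}, $b_j\le Cb_{j+1}^{1-\theta}$ with $C\ge1$. Therefore
\[
b_0\le C^{1/\theta}\,b_n^{(1-\theta)^n}\le C^{1/\theta}\,b_n^{1-\alpha}.
\]
Multiplying by $\cE$ finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm-3S}}\label{sect-proof-3S}

It remains to extend the coefficients and the solution across the sphere. Take $P=\Omega=B_{R_1}$, and let $\eta$ be given by Proposition~\ref{pro-key} with $20\Lambda$ in place of $\Lambda$. Put
\[
t_1=\min\Big\{\frac{R_1}2,\frac{R_3-R_1}2,\frac1{4\Lambda^2}\Big\},\qquad r_2=\eta t_1,\qquad r_0=\eta r_1,\qquad A=A(r_0,t_1).
\]
Then $A\setminus\overline P\subset D_{r_0}$ and $A\cap\Sigma=\Sigma_{r_0}$. Extend each $M=M^\ell$ to $A\cap P$ by
\begin{equation}\label{reflection}
M\big((R_1-h)e\big)=3M\big((R_1+h)e\big)-2M\big((R_1+2h)e\big),\qquad|e|=1,\ 0<h<t_1.
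\end{equation}
For $h\le h'\le2h$, the point $(R_1+h')e$ is at least as far from each point of $\Sigma$ as $(R_1-h)e$ is, so it lies in $D_{r_0}$. Hence \eqref{reflection} makes sense, and its right-hand side differs from $M((R_1+h)e)$ by at most $2\Lambda h\le1/(2\Lambda)$. The extension is continuous across $\Sigma_{r_0}$ and satisfies \eqref{cond-M} in $A$ with constant $20\Lambda$. From now on let $M^\ell=I$ outside $A$.

Let $\cD=\|V\|_{\bH(\Sigma_{r_0})}+\|g\|_{L^2(D_{r_0})}$. We may assume $\cD\le\|V\|_{H^1(D_{r_0})}$, since otherwise the theorem holds with $C=1$. By the definition of the norms and the Hahn--Banach theorem, the Cauchy data of $V_\ell$ on $\Sigma_{r_0}$ extend to a pair $(f_\ell,k_\ell)\in H^{1/2}(\Sigma)\times H^{-1/2}(\Sigma)$ of norm at most $\cD$. The Lax--Milgram theorem gives $Z_\ell\in H^1(\R^d\setminus\Sigma)$ such that
\[
\dive(M^\ell\nabla Z_\ell)=Z_\ell\ \text{ in }\R^d\setminus\Sigma,\qquad[Z_\ell]=f_\ell,\quad[M^\ell\nabla Z_\ell\cdot\nu]=k_\ell\ \text{ on }\Sigma,
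\]
where $[\,\cdot\,]$ is the outer trace minus the inner one. We have $\|Z\|_{H^1(\R^d\setminus\Sigma)}\le C\cD$ with $C$ independent of $r_0$.

The function $W=V\one_{D_{r_0}}-Z$ and its conormal derivatives have no jump across $\Sigma_{r_0}$. So $W\in[H^1(A)]^m$, and $W$ satisfies \eqref{ineq} in $A$ with $\Lambda_1+1$ in place of $\Lambda_1$ and $|g|\one_{D_{r_0}}+|Z|+|\nabla Z|$ in place of $g$. In $A\cap P$ we have $W=-Z$. Proposition~\ref{pro-key}, with $s=r_1$, $t=r_2$ and $\cE\le C\cD$, yields
\[
\|W\|_{H^1(A(r_1,r_2))}\le C\cD^\alpha\|V\|_{H^1(D_{r_0})}^{1-\alpha}.
\]
The layer $\{R_1+r_1<|x|<R_1+r_2\}$ is contained in $A(r_1,r_2)$, and $V=W+Z$ there. The theorem follows. \qed

\section{Three-sphere inequalities for the Maxwell equations}\label{sect-Maxwell}

Let $d=3$ and $\omega>0$. For a pair of matrix-valued functions $\m=(\eps,\mu)$ and a pair of fields $U=(E,H)$, write
\[
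\m U=(\eps E,\mu H),\qquad\cL_\m U=(\nabla\times H,-\nabla\times E)+i\omega\m U.
\]
We call $\m$ a \emph{positive medium} if $\eps$ and $\mu$ are real, symmetric, bounded, uniformly elliptic and piecewise $C^1$ in $\R^3$, and equal to $I$ outside a ball. A pair $U\in[H_{\loc}(\curl,\R^3)]^2$ is \emph{radiating} if it solves the vacuum equations near infinity and $H\times x-|x|E=O(1/|x|)$.

We use the standard trace theory of $H(\curl)$ on smooth domains \cite{AV}. The map $u\mapsto u\times\nu$ is bounded onto $H^{-1/2}(\dive)$ of the boundary and has a bounded right inverse. Fields on the two sides of a surface with equal tangential traces form one $H(\curl)$ field. Finally, if $G$ is a one-sided neighborhood of a closed surface $\Sigma$, then
\begin{equation}\label{pairing}
\Big|\int_\Sigma(u\times v)\cdot\nu\Big|\le C\|u\|_{H(\curl,G)}\|v\|_{H(\curl,G)}.
\end{equation}

\subsection{Two standard lemmas}

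The first is the well-posedness of scattering by an ordinary medium. See \cite[Lemma 4]{Ng-SM}, and \cite{BCT} for the uniqueness.

\begin{lemma}\label{lem-WP}
Let $\m$ be a positive medium, and let $F\in[L^2(\R^3)]^6$ be supported in $\overline{B_R}$. There is a unique radiating solution $Y$ of $\cL_\m Y=F$, and $\|Y\|_{L^2(B_R)}\le C\|F\|_{L^2}$ with $C$ depending only on $\m,\omega,R$.
\end{lemma}

\begin{remark}\label{rem-uniform}
A perturbation of $\m$ inside $B_R$ of size at most $1/(2\omega C)$ in $L^\infty$ at most doubles $C$. By the Arzel\`a--Ascoli theorem, one constant thus serves for all positive media which equal $(I,I)$ outside a given ball and obey given ellipticity and $W^{2,\infty}$ bounds.
\end{remark}

The second is the usual reduction to a weakly coupled elliptic system \cite{Leis}.

\begin{lemma}\label{lem-reduction}
Let $\m$ be a positive medium of class $W^{2,\infty}$, and let $W\in[H(\curl,G)]^2$ solve $\cL_\m W=0$ in an open set $G$. Then $\|W\|_{H^1(G')}\le C\|W\|_{L^2(G)}$ for $G'\Subset G$, and the six components of $W$ satisfy \eqref{ineq} with $M^\ell\in\{\eps,\mu\}$ and $g=0$. The constants $C$ and $\Lambda_1$ depend on $\m$ only through its ellipticity and $W^{2,\infty}$ bounds.
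\end{lemma}

\begin{proof}
Let $W=(E,H)$, and note that $\dive(\eps E)=0$. For $\zeta\in C_c^\infty(G)$, write $\zeta E=u+\nabla p$ in $L^2(\R^3)$ with $\dive u=0$. Then $u\in H^1$, because $\nabla\times u\in L^2$. Also $\dive(\eps\nabla p)=\nabla\zeta\cdot\eps E-\dive(\eps u)\in L^2$, so $p\in H^2_{\loc}$. This gives the $H^1$ bound for $E$. Next, the identity $\nabla E_k=\partial_kE+e_k\times(\nabla\times E)$ and the equation $\dive(\eps E)=0$ give
\[
\dive(\eps\nabla E_k)=\dive\big(i\omega\,\eps(e_k\times\mu H)-(\partial_k\eps)E\big).
\]
The right-hand side is bounded by $\Lambda_1(|W|+|\nabla W|)$. The field $H$ is treated in the same way.
\end{proof}

\subsection{Fields which vanish on one side of a surface}

Let $\Sigma,\Gamma,P$ be as in Section~\ref{sect-elliptic}.

\begin{proposition}\label{pro-key-M}
Let $\alpha\in(0,1)$. There is $\eta\in(0,1)$, depending only on $\alpha,\Lambda,\Sigma,\Gamma$, with the following property. Let $0<s<t\le\eta$ and $A=A(\eta s,t/\eta)$, and let $\m$ be a positive medium of class $W^{2,\infty}$ satisfying \eqref{cond-M} in $A$. If $V\in[H(\curl,A)]^2$ vanishes in $A\cap P$, then
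\[
\|V\|_{L^2(A(s,t))}\le C\|\cL_\m V\|_{L^2(A)}^\alpha\big(\|V\|_{L^2(A)}+\|\cL_\m V\|_{L^2(A)}\big)^{1-\alpha}.
\]
Here $C$ is independent of $V$, and is uniform over each class of media described in Remark~\ref{rem-uniform}.
\end{proposition}

\begin{proof}
Let $2\eta$ be the number given by Proposition~\ref{pro-key}, and let $A'=A(2\eta s,t/(2\eta))$. Let $Y$ be the radiating solution of $\cL_\m Y=F:=\one_A\cL_\m V$. Then $W=V-Y$ solves $\cL_\m W=0$ in $A$ and equals $-Y$ in $A\cap P$. Since $A'\Subset A$ and $A'\cap P_{2\eta s}\Subset A\cap P$, the two lemmas give
\[
\|W\|_{H^1(A')}\le C\big(\|V\|_{L^2(A)}+\|F\|_{L^2}\big),\qquad\|W\|_{H^1(A'\cap P_{2\eta s})}\le C\|Y\|_{L^2(A)}\le C\|F\|_{L^2}.
\]
Apply Proposition~\ref{pro-key} to $W$ in $A'$, and recall that $V=W+Y$.
\end{proof}

The proposition clearly remains true if $\eta$ is decreased.

\subsection{Proof of Theorem~\ref{thm-3S-M}}

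Take $P$ and $t_1$ as in Section~\ref{sect-proof-3S}, and let $\eta$ be given by Proposition~\ref{pro-key-M} for $20\Lambda$. Put $r_2=\eta t_1/2$, $r_0=\eta r_1/2$, and $A=A(2r_0,t_1/2)$. As before, we may assume $\cD\le\|(E,H)\|_{L^2(D_{r_0})}$.

Extend $\eps$ and $\mu$ to $A(r_0,t_1)$ by \eqref{reflection}. This formula also matches first derivatives on $\Sigma$, so the extensions are of class $W^{2,\infty}$. Fix $\zeta\in C_c^\infty(A(r_0,t_1))$ with $0\le\zeta\le1$ and $\zeta=1$ in $A$, and let $\m=\zeta(\eps,\mu)+(1-\zeta)(I,I)$. By trace theory there is $Z\in[H(\curl,B_{R_3}\setminus\overline{B_{R_1}})]^2$, of norm at most $C\cD$, whose tangential traces on $\Sigma$ are $(\zeta E\times\nu,\zeta H\times\nu)$. Then $V=((E,H)-Z)\one_{D_{r_0}}$ belongs to $[H(\curl,A)]^2$, vanishes in $A\cap P$, and satisfies $\|\cL_\m V\|_{L^2(A)}\le C\cD$. Proposition~\ref{pro-key-M}, with $s=r_1$ and $t=r_2$, gives the theorem. \qed

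\section{Cloaking in doubly complementary media}\label{sect-cloaking}

Let $\Omega_1\Subset\Omega_2\Subset\Omega_3\Subset B_{R_0}$ be smooth, simply connected domains of $\R^3$, and put
\[
S=\Omega_2\setminus\overline{\Omega_1},\qquad D=\Omega_3\setminus\overline{\Omega_2}.
\]
Let $\m_0=(\eps_0,\mu_0)$ be real, symmetric, bounded, and equal to $(I,I)$ outside $B_{R_0}$. Assume that $\m_0$ is uniformly elliptic outside the shell $S$ and that $-\m_0$ is uniformly elliptic in $S$. The lossy medium is $\m_\delta=\m_0+i\delta\one_S(I,I)$. We keep the standing conventions of \cite{Ng-SM,Ng19}: all media are piecewise $C^1$, and diffeomorphisms between smooth bounded domains are $C^1$ up to the boundary, as are their inverses.

For a diffeomorphism $\Psi$, a matrix $M$, a field $v$, and $y=\Psi(x)$, set
\[
\Psi_*M(y)=\frac{\nabla\Psi(x)M(x)\nabla\Psi(x)^{\mathsf T}}{\det\nabla\Psi(x)},\qquad\Psi*v(y)=\nabla\Psi(x)^{-\mathsf T}v(x).
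\]
Thus $v$ is transported as a $1$-form. Consequently $\cL_\m U=0$ implies $\cL_{\Psi_*\m}(\Psi*U)=0$, and the tangential trace of $\Psi*v$ is determined by that of $v$ and by the boundary values of $\Psi$; see \cite[Lemma 7]{Ng-SM}.

\begin{definition}\label{def-DCM}
We call $\m_0$ \emph{doubly complementary} if there are diffeomorphisms $\cF:S\to D$ and $\cT:\Omega_1\to\Omega_3$ such that
\[
\cF(x)=x\ \text{ on }\partial\Omega_2,\qquad\cT=\cF\ \text{ on }\partial\Omega_1,\qquad\cF_*\m_0=\cT_*\m_0=\m_0\ \text{ in }D.
\]
\end{definition}

The media of \cite[Definition 5.2]{Ng19}, which are described by two reflections $\cF$ and $\cG$, satisfy this with $\cT=\cG\circ\cF$. For \eqref{model}, take $\Omega_j=B_{a_j}$, $\cF(x)=a_2^2x/|x|^2$ and $\cT(x)=a_2^2x/a_1^2$. We regard the $\Omega_j$, $\cF$ and $\cT$ as part of the datum $\m_0$. Define
\[
\tm=\cT_*\m_0\ \text{ in }\Omega_3,\qquad\tm=\m_0\ \text{ outside }\Omega_3.
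\]
Then $\tm=\m_0$ outside $\Omega_2$. This forces $\det\nabla\cT>0$, so $\tm$ is a positive medium. For \eqref{model}, it is $(I,I)$.

Let $\Gamma_1\subset\partial\Omega_1$ and $\Gamma_2\subset\partial\Omega_2$ be compact $C^1$ curves, let $\Gamma_3=\cT(\Gamma_1)\subset\partial\Omega_3$, and let $O_{j,\gamma}=\{x;\ \dist(x,\Gamma_j)<\gamma\}$. An \emph{object} is a real, symmetric, bounded, uniformly elliptic pair $\m_c=(\eps_c,\mu_c)$ defined in
\[
O_\gamma=(O_{1,\gamma}\cup O_{2,\gamma})\setminus S.
\]
Let $\m_{c,\delta}$ be equal to $\m_c$ in $O_\gamma$ and to $\m_\delta$ elsewhere. Given a source $J$, let $U_\delta$ and $\tU$ be the radiating solutions of
\[
\cL_{\m_{c,\delta}}U_\delta=(J,0),\qquad\cL_{\tm}\tU=(J,0).
\]
For the existence and uniqueness of $U_\delta$ when $\delta>0$, see \cite{Ng-SM}.

The object enters our estimate through one number. Let $\m^\sharp$ be the positive medium obtained from $\m_{c,\delta}$ by putting $(I,I)$ in the shell, and let $\cN\ge1$ be a constant for which Lemma~\ref{lem-WP} holds with $\m=\m^\sharp$ and $R=R_0$. It depends neither on $\delta$ nor on $J$.

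\begin{theorem}\label{thm-cloaking}
Let $\m_0$ be doubly complementary, with $\m_0|_D\in C^2(\overline D)$, and let $\alpha\in(0,1)$. There is $\gamma_0>0$, depending only on $\alpha,\Gamma_1,\Gamma_2,\m_0$, with the following property. For every object in $O_\gamma$ with $0<\gamma\le\gamma_0$, every $J\in[L^2(\R^3)]^3$ supported in $B_{R_0}\setminus\Omega_3$, every $\delta\in(0,1)$ and every $R>0$,
\begin{equation}\label{main}
\|U_\delta-\tU\|_{L^2(B_R\setminus\Omega_3)}\le C_R\,\cN^{1-\alpha}\,\delta^\alpha\,\|J\|_{L^2}.
\end{equation}
The constant $C_R$ depends only on $\alpha,\Gamma_1,\Gamma_2,\m_0,\omega,R_0,R$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 5.1]{Ng19}, apart from the factor $\cN^{1-\alpha}$. By Proposition~\ref{pro-rings}, the estimate is false without a factor depending on the object.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-cloaking}]
We first fix the parameters. Let $\beta=(1+\alpha)/2$. Extend $\m_0|_D$ to a positive medium $\widehat\m\in C^2(\R^3)$, which satisfies \eqref{cond-M} for some $\Lambda$. Let $\eta$ be admissible in Proposition~\ref{pro-key-M}, with exponent $\beta$, for both triples
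\[
(\Sigma,\Gamma,P)=(\partial\Omega_2,\Gamma_2,\Omega_2)\qquad\text{and}\qquad(\partial\Omega_3,\Gamma_3,\R^3\setminus\overline{\Omega_3}),
\]
and denote the corresponding sets by $A^2(s,t)$ and $A^3(s,t)$. Let $t_1\in(0,1)$ be less than half the distance between any two of the surfaces $\partial\Omega_j$, and let $\lambda\ge1$ be a Lipschitz constant of $\cT$. Set
\[
t=\eta t_1,\qquad s=t/2,\qquad\gamma_0=\eta s/\lambda.
\]
For $j=2,3$, fix $\chi_j\in C_c^\infty(O_{j,t})$ with $0\le\chi_j\le1$ and $\chi_j=1$ near $\overline{O_{j,s}}$. Then $\supp\nabla\chi_j\subset A^j(s,t)$.

We may assume $\|J\|_{L^2}=1$ and $R\ge R_0$. Write
\[
U=U_\delta,\qquad\sigma=\|U\|_{L^2(S)},\qquad\cE=\|U-\tU\|_{L^2(B_R\setminus\Omega_3)}.
\]
Since $\cL_{\m^\sharp}U=(J,0)+i\omega\one_S(\m^\sharp-\m_\delta)U$, the definition of $\cN$ gives
\begin{equation}\label{apriori}
\|U\|_{L^2(\Omega_3)}\le C\cN(1+\sigma).
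\end{equation}

\medskip
\noindent$\bullet$ Step 1: reflections. Let $U^{(1)}=\cF*U$ in $D$ and $U^{(2)}=\cT*U$ in $\Omega_3$. By Definition~\ref{def-DCM}, and because $\cT(O_{1,\gamma}\cap\Omega_1)\subset O_{3,\eta s}$,
\[
\cL_{\tm}U^{(1)}=f:=\omega\delta(\cF_*I)U^{(1)}\ \text{ in }D,\qquad\cL_{\tm}U^{(2)}=0\ \text{ in }\Omega_3\setminus\overline{O_{3,\eta s}}.
\]
Also $\cL_{\tm}U=(J,0)$ outside $\overline{\Omega_2\cup O_{2,\eta s}}$. Extend $f$ by zero, and note that $\|f\|_{L^2}\le C\delta\sigma$. Define
\[
V_2=(U-U^{(1)})\one_D\ \text{ in }G_2=\Omega_3,\qquad V_3=(U^{(2)}-U^{(1)})\one_D\ \text{ in }G_3=\R^3\setminus\overline{\Omega_2}.
\]
The tangential traces of $U^{(1)}$ agree with those of $U$ on $\partial\Omega_2$ and with those of $U^{(2)}$ on $\partial\Omega_3$. Hence $V_j\in[H(\curl,G_j)]^2$, and
\[
\cL_{\widehat\m}V_j=\cL_{\tm}V_j=-f\qquad\text{in }G_j\setminus\overline{O_{j,\eta s}}.
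\]
This set contains $A^j(\eta s,t/\eta)$. Proposition~\ref{pro-key-M} and \eqref{apriori} therefore give
\begin{equation}\label{small}
\|V_j\|_{L^2(A^j(s,t))}\le C\cN^{1-\beta}\delta^\beta(1+\sigma),\qquad j=2,3.
\end{equation}

\medskip
\noindent$\bullet$ Step 2: gluing. The open sets $G_2\setminus\supp\chi_3$ and $G_3\setminus\supp\chi_2$ cover $\R^3$. Put
\[
Z=\begin{cases}
U^{(2)}+(1-\chi_2)V_2&\text{in }G_2\setminus\supp\chi_3,\\
U+(1-\chi_3)V_3&\text{in }G_3\setminus\supp\chi_2.
\end{cases}
\]
On the overlap, both formulas give $U-U^{(1)}+U^{(2)}$. Outside $\Omega_3$ we have $Z=U$, so $Z$ is radiating. The equations of Step 1 show that
\[
|\cL_{\tm}(Z-\tU)|\le|f|+|\nabla\chi_2||V_2|+|\nabla\chi_3||V_3|\qquad\text{in }\R^3.
\]
By Lemma~\ref{lem-WP} for $\tm$ and by \eqref{small},
\begin{equation}\label{error}
\cE\le\|Z-\tU\|_{L^2(B_R)}\le C\cN^{1-\beta}\delta^\beta(1+\sigma).
\end{equation}

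\medskip
\noindent$\bullet$ Step 3: energy. Lemma~\ref{lem-energy} below gives $\sigma\le C(\cE/\delta)^{1/2}$. Let $k=\cN^{1-\beta}\delta^{\beta-1/2}$, so that $k^2=\cN^{1-\alpha}\delta^\alpha\ge\cN^{1-\beta}\delta^\beta$. Then \eqref{error} yields $\cE\le C(k^2+k\sqrt\cE)$. Hence $\cE\le Ck^2$, which is \eqref{main}.
\end{proof}

It remains to prove the energy inequality.

\begin{lemma}\label{lem-energy}
If the object lies in $\Omega_3$, $J$ is supported in $B_{R_0}\setminus\Omega_3$, and $\Omega_3\Subset B_R$, then
\[
\delta\|U_\delta\|_{L^2(S)}^2\le C\|J\|_{L^2}\|U_\delta-\tU\|_{L^2(B_R\setminus\Omega_3)},
\]
with $C$ independent of $\delta$, of $J$, and of the object.
\end{lemma}

\begin{proof}
For $U=(E,H)$, let $Q(U)=\Re\int_{\partial\Omega_3}(E\times\overline H)\cdot\nu$. Wherever $\cL_\m U=0$, we have Poynting's identity
\[
\Re\dive(E\times\overline H)=-\omega\,(\Im\m)U\cdot\overline U.
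\]
Integration over $\Omega_3$ gives $Q(U_\delta)=-\omega\delta\|U_\delta\|^2_{L^2(S)}$ and $Q(\tU)=0$. The difference $U'=(E',H')=U_\delta-\tU$ is radiating and solves $\cL_{\tm}U'=0$ outside $\overline{\Omega_3}$. Integration over the exterior thus gives $Q(U')=\lim_{r\to\infty}\int_{\partial B_r}|E'|^2\ge0$. Expanding $Q(\tU+U')$ and discarding this term, we find
\[
\omega\delta\|U_\delta\|^2_{L^2(S)}\le\Big|\int_{\partial\Omega_3}\big(\tE\times\overline{H'}+E'\times\overline{\tH}\big)\cdot\nu\Big|.
\]
Now use \eqref{pairing} in $B_R\setminus\overline{\Omega_3}$. There the $H(\curl)$ norm of $\tU$ is at most $C\|J\|_{L^2}$ by Lemma~\ref{lem-WP}, and that of $U'$ is at most $C\|U'\|_{L^2}$ by its equation.
\end{proof}

\section{On the dependence of the constant on the object}\label{sect-object}

\subsection{Visible objects of arbitrarily small cross-section}

In \cite{Ng19}, independence of the object enters through Lemma 5.1 of that paper, whose compactness argument applies to one object at a time. We show that the independence fails. Resonant inclusions are known to defeat lossless approximate cloaks built by a change of variables \cite{KOVW,LZ}, and our example is of the same nature. Its first step is a Runge-type duality argument in the manner of Lax \cite{Lax}; see \cite{OPE} for sources producing prescribed fields in several regions.

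\begin{proposition}\label{pro-rings}
Consider the medium \eqref{model}, with $\Gamma_2=\partial B_{a_2}\cap\{x_3=0\}$, and let $a_3<R<R_0$. There are $J\in[C_c^\infty(B_{R_0}\setminus\overline{B_R})]^3$ and $c>0$ such that, for every $\gamma>0$ and every $\delta\in(0,1)$, some object in $O_\gamma$ gives
\[
\|U_\delta-\tU\|_{L^2(B_R\setminus B_{a_3})}\ge c.
\]
\end{proposition}

\begin{proof}
Call a field \emph{azimuthal} if it has the form $ve_\varphi$, where $e_\varphi$ is the angular unit vector about the $x_3$-axis and $v$ is invariant under rotations about this axis. Such fields are divergence free, and convolution with a radial function preserves the class. Let
\[
\Phi(x)=\frac{\cos\omega|x|}{4\pi|x|},\qquad E^0=\nabla\times(\Phi e_3).
\]
The field $E^0$ is real and azimuthal. Choose $b\in(a_2,a_3)$ and an open solid torus of revolution $T\Subset O_{2,\gamma}\cap(B_{a_3}\setminus\overline{B_b})$ whose closure avoids the axis. Let $G=B_R\setminus\overline{B_{a_3}}$. We shall construct smooth functions $\eps_n\ge1$, equal to $1$ outside $T$, and smooth fields $E^n$ such that
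\begin{equation}\label{modes}
\nabla\times\nabla\times E^n=\omega^2\eps_nE^n\ \text{ in }\R^3,\qquad E^n\to E^0\one_G\ \text{ in }L^2(B_b\cup G).
\end{equation}

\medskip
\noindent$\bullet$ Step 1: ring currents. For a circle $\ell\subset T$ about the axis, let $E_\ell(x)=\int_\ell\Phi(x-y)e_\varphi(y)\,ds(y)$. We claim that $E^0\one_G$ is a limit in $L^2(B_b\cup G)$ of real linear combinations of the $E_\ell$.

Let $f\in L^2(B_b\cup G)$ be real, azimuthal, and orthogonal to all $E_\ell$. Let $w_1$ and $w_2$ be the convolutions of $\Phi$ with $f\one_{B_b}$ and $f\one_G$. The azimuthal field $w_1+w_2$ has zero circulation along each $\ell$. So it vanishes in $T$ and, by analyticity, in $\{b<|x|<a_3\}$. Expand its Cartesian components there in spherical harmonics. The coefficients of degree $k$ of $w_2$ are multiples of the spherical Bessel function $j_k(\omega|x|)$, since $w_2$ solves the Helmholtz equation in $B_{a_3}$. Those of $w_1$ are multiples of the Neumann function $y_k(\omega|x|)$, by the real part of the addition theorem \cite[Chapter 2]{CK}. As $j_k$ and $y_k$ are linearly independent, $w_2=0$ in $B_{a_3}$. Hence $\int_Gf\cdot E^0=e_3\cdot(\nabla\times w_2)(0)=0$, which proves the claim.

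\medskip
\noindent$\bullet$ Step 2: dielectric rings. Take a finite sum $\sum c_kE_{\ell_k}$ with distinct circles and real $c_k\ne0$. Replace each $E_{\ell_k}$ by an average of the $E_\ell$ against a smooth probability density, compactly supported among the circles within distance $h$ of $\ell_k$. As $h\to0$, the resulting smooth field $E=ve_\varphi$ tends to the given sum in $L^2(B_b\cup G)$. It solves
\[
\nabla\times\nabla\times E-\omega^2E=q\,e_\varphi,
\]
where $q$ is smooth, is supported in the $h$-neighborhoods of the circles, and satisfies $q/c_k\ge0$ near $\ell_k$. Uniformly for $x\in T$ and $\ell\subset T$,
\[
E_\ell(x)\cdot e_\varphi(x)=\int_\ell\frac{ds(y)}{4\pi|x-y|}+O(1)=\frac1{2\pi}\ln\frac1{\dist(x,\ell)}+O(1).
\]
So for small $h$ we have $v/c_k>0$ on the $h$-neighborhood of $\ell_k$. Let $\eps=1+q/(\omega^2v)$ on these neighborhoods and $\eps=1$ elsewhere. Then $\eps$ is smooth, $\eps\ge1$, and $\nabla\times\nabla\times E=\omega^2\eps E$. Together with Step 1, this gives \eqref{modes}.

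\medskip
\noindent$\bullet$ Step 3: reciprocity. Fix $\zeta\in C_c^\infty(B_{R_0})$ with $\zeta=1$ near $\overline{B_R}$, and set
\[
\tE=\zeta e^{i\omega x_1}e_2,\qquad\tH=(i\omega)^{-1}\nabla\times\tE,\qquad J=\nabla\times\tH+i\omega\tE.
\]
Then $\tU=(\tE,\tH)$. Let $U^n$ be the field $U_\delta$ for the object equal to $(\eps_nI,I)$ in $T$ and to $\m_0$ in the rest of $O_\gamma$, and let $\cE_n=\|U^n-\tU\|_{L^2(G)}$. If $(\cE_n)$ is unbounded, we are done. Otherwise, since $\delta$ is fixed, Lemma~\ref{lem-energy} and the equations show that $(U^n)$ is bounded in $H(\curl,S)$.

Put $V^n=(E^n,(i\omega)^{-1}\nabla\times E^n)$ for $n\ge0$. By \eqref{modes} and interior regularity, $V^n\to0$ in $C^1_{\loc}(B_b)$ and $V^n\to V^0$ in $C^1_{\loc}(G)$. Fix $\rho\in(a_3,R)$ and write
\[
[(E,H),(E',H')]_r=\int_{\partial B_r}(E\times H'-E'\times H)\cdot\nu.
\]
In $B_\rho\setminus\overline{B_{a_2}}$, the pairs $U^n$ and $V^n$ solve the same homogeneous system, so the corresponding integrand is divergence free. Hence, by \eqref{pairing} in $S$,
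\[
[U^n,V^n]_\rho=[U^n,V^n]_{a_2}\to0.
\]
The source of $V^0$ is $(i\omega)^{-1}$ times the curl of a unit point mass at $0$ directed along $e_3$. The same computation therefore gives $[\tU,V^0]_\rho=-\tH_3(0)=-1$. It follows that $[U^n-\tU,V^n]_\rho\to1$. By \eqref{pairing} in a fixed layer around $\partial B_\rho$, we conclude that $1\le C\liminf\cE_n$, where $C$ depends only on $\omega,a_3,\rho,R$. Take $c=1/(2C)$.
\end{proof}

\subsection{Objects of bounded contrast}

Uniformity does hold, with no bound on the derivatives of the coefficients, when the contrast is bounded and the tube is thin enough in terms of this bound.

\begin{proposition}
For every $\Lambda_c\ge1$ there is $\gamma_c>0$ such that a single value of $\cN$ serves for all objects with $\gamma\le\gamma_c$ and $\Lambda_c^{-1}I\le\eps_c,\mu_c\le\Lambda_cI$.
\end{proposition}

\begin{proof}
Otherwise there are $\gamma_n\to0$, corresponding media $\m_n^\sharp$, and radiating $Y_n$ such that $\|Y_n\|_{L^2(B_{R_0})}=1$, while $F_n=\cL_{\m_n^\sharp}Y_n$ is supported in $\overline{B_{R_0}}$ and tends to $0$ in $L^2$. Let $\m$ be the medium $\m^\sharp$ in the absence of an object. The functions $(\m-\m_n^\sharp)Y_n$ are bounded in $L^2$ and supported in sets of vanishing measure, so they tend weakly to $0$. Hence so does $\cL_\m Y_n$. By Lemma~\ref{lem-WP}, $Y_n$ and $\m_n^\sharp Y_n$ tend weakly to $0$ in $L^2(B_{R_0+1})$. In this ball, the curls of the two fields in $Y_n$ are bounded in $L^2$, and $\dive(\m_n^\sharp Y_n)=(i\omega)^{-1}\dive F_n\to0$ in $H^{-1}$. The div--curl lemma \cite{Murat} gives $\m_n^\sharp Y_n\cdot\overline{Y_n}\to0$ in the sense of distributions. By ellipticity, this contradicts $\|Y_n\|_{L^2(B_{R_0})}=1$.
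\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem-3B}}\label{app}

The argument is classical \cite{Hormander}; the splitting below is the one used in \cite{FI}.

\medskip
\noindent$\bullet$ Step 1: a Carleman estimate. Let $M$ satisfy \eqref{cond-M} in $B_4$, and put $\psi=4-|x|$ and $\phi=e^{\lambda\psi}$. We show that for some $\lambda\ge1$ and $C$, depending only on $d$ and $\Lambda$,
\begin{equation}\label{Carleman}
\beta\int e^{2\beta\phi}\big(|v|^2+|\nabla v|^2\big)\le C\int e^{2\beta\phi}|\dive(M\nabla v)|^2
\end{equation}
for all $\beta\ge\lambda$ and all $v\in H^2$ with compact support in $B_4\setminus\overline{B_{1/4}}$. We may take $v$ real and smooth. Put
\[
w=e^{\beta\phi}v,\quad\sigma=\beta\lambda\phi,\quad X=M\nabla\psi,\quad q=X\cdot\nabla\psi,\quad\cI=\int\big(\sigma|\nabla w|^2+\sigma^3w^2\big).
\]
Then $\sigma\ge\lambda^2$, $\nabla\sigma=\lambda\sigma\nabla\psi$, $q\ge\Lambda^{-1}$, and
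\[
F:=e^{\beta\phi}\dive(M\nabla v)=S_1+S_2+\sigma(\lambda q-\dive X)w,
\]
where $S_1=\dive(M\nabla w)+\sigma^2qw$ and $S_2=-2\sigma(X\cdot\nabla w+\lambda qw)$. Integrating by parts, we find, with implied constants depending only on $d$ and $\Lambda$,
\begin{align*}
-2\int\sigma(X\cdot\nabla w)\dive(M\nabla w)&=2\lambda\int\sigma(X\cdot\nabla w)^2-\lambda\int\sigma q\,M\nabla w\cdot\nabla w+O(\cI),\\
-2\lambda\int\sigma qw\dive(M\nabla w)&=2\lambda\int\sigma q\,M\nabla w\cdot\nabla w+O(\cI),\\
\int\sigma^2qw\,S_2&=\lambda\int\sigma^3q^2w^2+O(\cI).
\end{align*}
In the second line we used $\lambda^2\le\sigma$. Adding the three lines gives
\[
(\lambda\Lambda^{-2}-C)\,\cI\le\int S_1S_2\le\frac14\int(S_1+S_2)^2\le\int F^2+C\cI.
\]
For $\lambda$ large, $\cI\le\int F^2$. Since $e^{\beta\phi}\nabla v=\nabla w-\sigma w\nabla\psi$ and $\sigma\ge\beta$, this proves \eqref{Carleman}.

\medskip
\noindent$\bullet$ Step 2: the case $r=1$. By elliptic regularity, $W\in H^2_{\loc}$. Take $\chi\in C_c^\infty(B_4\setminus\overline{B_{1/4}})$ with $\chi=1$ on $B_3\setminus B_{1/2}$. Apply \eqref{Carleman} to each $\chi W_\ell$ and sum. With $u=|W|^2+|\nabla W|^2$, we get
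\[
\beta\int_{B_3\setminus B_{1/2}}e^{2\beta\phi}u\le C\int_{B_4\setminus B_{1/4}}e^{2\beta\phi}\big(u+|g|^2\big).
\]
For $\beta\ge\beta_0(d,m,\Lambda,\Lambda_1)$, the left-hand side absorbs the integral of $e^{2\beta\phi}u$ over $B_3\setminus B_{1/2}$. Regard $\phi$ as a decreasing function of $|x|$, and put $a=\phi(1/4)-\phi(2)$, $b=\phi(2)-\phi(3)$, and $p_k=\|W\|_{H^1(B_k)}+\|g\|_{L^2(B_4)}$. Then
\[
\|W\|_{H^1(B_2)}\le C\big(e^{a\beta}p_1+e^{-b\beta}p_4\big).
\]
After enlarging $C$, this holds for all $\beta\ge0$. Choose $e^{(a+b)\beta}=p_4/p_1$, or let $\beta\to\infty$ if $p_1=0$. The lemma follows with $\tau=b/(a+b)$, which depends only on $d$ and $\Lambda$.

\medskip
\noindent$\bullet$ Step 3: scaling. For $r\le1$, let $c$ be the mean of $W$ over $B_r$, and let $\widehat W(y)=(W(ry)-c)/r$. The matrices $M^\ell(ry)$ satisfy \eqref{cond-M} in $B_4$. With these matrices, $\widehat W$ satisfies \eqref{ineq} with $|c|+|g(ry)|$ in place of $g$. By Poincar\'e's inequality, $\|\widehat W\|_{H^1(B_k)}+|c|$ is comparable to $r^{-d/2}\|W\|_{H^1(B_{kr})}$ for $k=1,2,4$, uniformly in $r$. Step 2, applied to $\widehat W$, completes the proof. \qed

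\end{document}
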